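\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={\upshape\alph*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defnintro}{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\olO}{\overline{\Omega}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\iO}{\Omega^\circ}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{Graph projections and the $K$-homology classes\\ of boundary conditions}
\author{Claude}
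\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engel and Lyko recently proved that suitable boundary conditions for elliptic operators of any order, over possibly non-compact Lipschitz domains, define relative and absolute $K$-homology cycles. We give a short proof of their theorem in its full generality. Pseudo-locality, self-adjointness up to locally compact operators, and independence of the boundary condition and of lower-order terms all follow from one estimate for the orthogonal projections onto the graphs of two closed operators. The only input about differential operators is interior regularity, the Rellich--Kondrachov theorem, and the classical inequality for intermediate derivatives.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An elliptic operator on a closed manifold defines a class in $K$-homology through its bounded transform. In the presence of a boundary, this transform only makes sense once a closed extension has been chosen, and one has to ask which choices lead to cycles. Baum--Douglas--Taylor \cite{BDT} treated this question for first-order operators on compact manifolds with boundary. Engel--Lyko \cite{EL}, building on \cite{Lyk}, treated operators of any order over Lipschitz domains that need not be compact. They use the following notions, for which the notation is recalled in Section~\ref{sec_prelim}.

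\begin{defnintro}
Let $D$ be a symmetric elliptic differential operator of order $d\geq 1$ over a Lipschitz domain $\Omega$, defined on smooth sections with compact support in the interior $\iO$. A \emph{boundary condition} for $D$ is a closed operator $D_e$ on $L^2$ such that both $D_e$ and $D_e^*$ extend $D$. It is \emph{local} if $f\cdot\dom(D_e)\subseteq\dom(D_e)$ for all $f\in C_c^\infty(\olO)$. It is \emph{semi-regular} if $\dom(D_e)$, with the graph norm, embeds continuously into $H^d_{\mathrm{loc}}(\Omega)$, and \emph{regular} if in addition $D_e^*$ is semi-regular.
\end{defnintro}

The purpose of this article is a simpler proof of their main theorem. Here is a short form of it; the complete statement is Theorem~\ref{thm_main}.

\begin{thmintro}[Engel--Lyko]\label{thm_intro}
Let $D$ be symmetric and elliptic over $\olO$, and let $D_e$ be a boundary condition for $D$. Then $F_e\coloneqq D_e(I+D_e^*D_e)^{-1/2}$ is a cycle
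\begin{itemize}
\item[i)] for $K_*(\iO)$, without further assumptions;
\item[ii)] for $K_*(\olO,\dO)$, if $D_e$ is local and semi-regular;
\item[iii)] for $K_*(\olO)$, if $D_e$ is local, self-adjoint and regular.
\end{itemize}
The classes in i) and ii) are determined by the principal symbol of $D$. The class in iii) can change with the boundary condition.
\end{thmintro}

Let us explain where the simplification comes from. The natural way to study $[F_e,f]$ is to commute $f$ past the resolvent of $D_e^*D_e$. This produces $[f,D_e^*D_e]$, which is awkward to handle: in case ii) the function $f$ need not preserve the domain of $D_e^*$, and that domain need not have any regularity at the boundary. In \cite[Section~5]{EL} this is overcome with a scale of spaces attached to $D_e$, their duals, complex interpolation, fractional Sobolev spaces and holomorphic functional calculus. A second computation of the same kind then compares two boundary conditions.

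We commute $f$ past the orthogonal projection $P_\lambda$ onto the graph of $\lambda^{-1}D_e$ instead. Multiplication by $f$ moves a point $(u,\lambda^{-1}Du)$ off this graph by at most $\lambda^{-1}\|[D,f]u\|$, which controls $(I-P_\lambda)fP_\lambda$. For real $f$, the commutator $[f,P_\lambda]$ is this bounded operator minus its adjoint, so no information about $D_e^*$ is needed. Integrating one matrix entry of $P_\lambda$ over $\lambda$ gives $F_e$. The argument works equally well for two different operators, and so the single Proposition~\ref{prop_comparison} replaces both computations and all the tools just listed.

The following earlier work is closest to ours.
\begin{itemize}
\item Writing the bounded transform as an integral of resolvents is the method of Baaj--Julg \cite{BJ}, and we use it too. For non-self-adjoint operators with bounded commutators, cycles were constructed in \cite{BDT}, by Hilsum \cite{Hil}, and by Forsyth--Goffeng--Mesland--Rennie \cite{FGMR}.
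\item Fries \cite{Fri}, following Goffeng--Mesland \cite[Appendix~A]{GM} and others, allows operators of higher order. He constructs relative cycles from closed symmetric operators, in particular from the minimal boundary condition, and proves independence of the extension and of lower-order terms. His commutator hypothesis involves a fractional power of the operator and is verified by complex interpolation. Our Definition~\ref{def_lower} is a variant of his hypotheses in which that power is replaced by the subordination inequality of perturbation theory. We do not need $D_e$ to be symmetric.
\item The matrix of a graph projection is classical \cite{Sto}. Semiclassical families of graph projections were used to prove index theorems by Elliott--Natsume--Nest \cite{ENN} and, for boundary value problems, by Aastrup--Nest--Schrohe \cite{ANS}. Splitting a commutator with a projection into its two off-diagonal corners is familiar from the theory of Toeplitz operators.
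\end{itemize}
Our contribution is to combine these ideas into the proof of Proposition~\ref{prop_comparison}, and to reduce the whole theorem to it.

\subsection*{Structure of this article}
Section~\ref{sec_prelim} fixes the setting and states the textbook facts on Sobolev spaces that we use. Section~\ref{sec_graph} contains the estimate for graph projections and applies it to elliptic operators. The main theorem is deduced in Section~\ref{sec_main}, which ends with the version for non-local boundary conditions.

\section{Preliminaries on domains and Sobolev spaces}\label{sec_prelim}

Let $M$ be a smooth Riemannian manifold, which may be incomplete or have a boundary. For an open subset $\Omega\subseteq M$ put $\iO\coloneqq\Omega\setminus\partial M$ and $\dO\coloneqq\olO\setminus\iO$. We assume that $\Omega$ is a \emph{Lipschitz domain}: near each point of $\dO$, the set $\iO$ is in suitable coordinates the region under a Lipschitz graph. Neither $\olO$ nor $\dO$ has to be compact. We write $C_c^\infty(\olO)$ for the restrictions to $\olO$ of functions in $C_c^\infty(M)$.

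Let $E$ be a Hermitian vector bundle and $D$ a symmetric differential operator of order $d\geq1$ on $C_c^\infty(\iO;E)$. We assume that $D$ is \emph{elliptic over $\olO$}. This means that $E$ and the coefficients of $D$ extend to $\olO$, and that the principal symbol is invertible at all non-zero covectors over $\olO$. Two properties of a boundary condition $D_e$ are immediate from the definition: $D_e^*$ is again a boundary condition for $D$, and $D_eu=Du$ in the sense of distributions on $\iO$ for $u\in\dom(D_e)$.

The space $H^d_{\mathrm{loc}}(\Omega)$ is defined by the seminorms $\|u\|_{H^d(V)}$, where $V\subseteq\iO$ runs through the Lipschitz domains that are precompact in $\olO$. Such a $V$ may reach up to $\dO$. We call $V$ a \emph{patch} if its closure lies in a coordinate chart over which $E$ is trivial. A patch is thus identified with a bounded Lipschitz domain in $\R^n$. Every point of $\olO$ has a neighborhood that meets $\iO$ in a patch, namely a small ball or the part of a small cylinder under a Lipschitz graph. Hence for compact $K\subseteq\olO$, finitely many patches cover $K\cap\iO$.

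\begin{prop}\label{prop_classical}
Let $V$ be a patch. There is a constant $C$ such that the following hold.
\begin{enumerate}
\item \textup{(Rellich--Kondrachov, \cite[Theorem~6.3]{AF})} The inclusion $H^d(V)\to H^{d-1}(V)$ is compact.
\item \textup{(Intermediate derivatives, \cite[Theorem~5.2]{AF})} For all $u\in H^d(V)$,
\[
\|u\|_{H^{d-1}(V)}\leq C\,\|u\|_{L^2(V)}^{1/d}\,\|u\|_{H^d(V)}^{1-1/d}.
\]
\item \textup{(Interior regularity, \cite[Chapter~5, Theorem~11.1]{Tay})} Suppose $\overline V\subset\iO$. If $u$ and $Du$ lie in $L^2(\Omega;E)$, then $u|_V\in H^d(V)$ and
\[
\|u\|_{H^d(V)}\leq C\bigl(\|u\|_{L^2(\Omega)}+\|Du\|_{L^2(\Omega)}\bigr).
\]
\end{enumerate}
\end{prop}

\section{Graph projections}\label{sec_graph}

We first compare the bounded transforms of two closed operators on an arbitrary Hilbert space, and then check the hypotheses for boundary conditions. We write $A\sim B$ if $A-B$ is compact.

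\subsection{The abstract estimate}

Let $T$ be a closed, densely defined operator on a Hilbert space $H$. Its domain always carries the graph norm $\|u\|_T\coloneqq(\|u\|^2+\|Tu\|^2)^{1/2}$. The bounded transform $F_T\coloneqq T(I+T^*T)^{-1/2}$ is a contraction with
\begin{equation}\label{eq_transform}
F_T^*=F_{T^*}\qquad\text{and}\qquad I-F_T^*F_T=(I+T^*T)^{-1},
\end{equation}
see \cite[Lemma~5.8]{Sch}. We need two more standard formulas.

First, the orthogonal projection $P$ of $H\oplus H$ onto the graph of $T$ satisfies
\begin{equation}\label{eq_projection}
P(v,0)=(u,Tu),\qquad\text{where } u=(I+T^*T)^{-1}v.
\end{equation}
Indeed, $(v,0)-(u,Tu)=(T^*Tu,-Tu)$ is orthogonal to the graph. In particular, $(I+T^*T)^{-1}$ is bounded as a map $H\to\dom(T)$.

Second,
\begin{equation}\label{eq_integral}
F_T=\frac2\pi\int_0^\infty T(1+t^2+T^*T)^{-1}\,dt,
\end{equation}
where the integrand is norm-continuous and the improper integral converges strongly. This follows from the polar decomposition $T=U|T|$ and the spectral theorem for $|T|$. Indeed, the function $x\mapsto x(1+t^2+x^2)^{-1}$ on $[0,\infty)$ depends continuously on $t$ in the supremum norm, and $\frac2\pi\int_0^N x(1+t^2+x^2)^{-1}dt$ increases to $x(1+x^2)^{-1/2}\leq1$ as $N\to\infty$.

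\begin{defn}\label{def_lower}
A linear map $B\colon\dom(T)\to H$ is \emph{of lower order than $T$} if it is compact and there are $C>0$ and $0<\mu\leq1$ such that
\[
\|Bu\|\leq C\,\|u\|^{\mu}\,\|u\|_T^{1-\mu}\qquad\text{for all }u\in\dom(T).
\]
\end{defn}

The inequality remains true if $\mu$ is decreased, because $\|u\|\leq\|u\|_T$.

\begin{prop}\label{prop_comparison}
Let $S$ and $T$ be closed, densely defined operators on $H$. Let $f$ be a bounded self-adjoint operator with $f\dom(T)\subseteq\dom(S)$ and $f\dom(S)\subseteq\dom(T)$. Suppose that $Sf-fT$ is of lower order than $T$, and that $Tf-fS$ is of lower order than $S$. Then $F_Sf\sim fF_T$.
\end{prop}

\begin{proof}
Choose $C$ and $\mu$ that work for both hypotheses, and put $B\coloneqq Sf-fT$. For $\lambda\geq1$, let $P_\lambda$ and $Q_\lambda$ be the orthogonal projections onto the graphs of $\lambda^{-1}T$ and $\lambda^{-1}S$, respectively. Let $f$ act diagonally on $H\oplus H$.

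Given $w\in H\oplus H$, write $P_\lambda w=(u,\lambda^{-1}Tu)$. Then $u$ depends linearly on $w$, with $\|u\|\leq\|w\|$ and $\|u\|_T\leq\lambda\|w\|$. In the decomposition
\[
fP_\lambda w=(fu,\lambda^{-1}Sfu)-(0,\lambda^{-1}Bu),
\]
the first term lies in the range of $Q_\lambda$. Therefore
\[
(I-Q_\lambda)fP_\lambda w=-\lambda^{-1}(I-Q_\lambda)(0,Bu).
\]
Since $B$ is of lower order than $T$, the operator $(I-Q_\lambda)fP_\lambda$ is compact, with norm at most $\lambda^{-1}\cdot C\lambda^{1-\mu}=C\lambda^{-\mu}$. Exchanging $S$ and $T$ gives the same for $(I-P_\lambda)fQ_\lambda$. Hence
\[
Q_\lambda f-fP_\lambda=\bigl((I-P_\lambda)fQ_\lambda\bigr)^*-(I-Q_\lambda)fP_\lambda
\]
is compact, with norm at most $2C\lambda^{-\mu}$.

By \eqref{eq_projection}, applied to $\lambda^{-1}S$ and $\lambda^{-1}T$, the lower left entry of this $2\times2$ matrix is $\lambda K(\lambda)$, where
\[
K(\lambda)\coloneqq S(\lambda^2+S^*S)^{-1}f-fT(\lambda^2+T^*T)^{-1}.
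\]
So $K(\lambda)$ is compact and $\|K(\lambda)\|\leq2C\lambda^{-1-\mu}$. By \eqref{eq_integral},
\[
F_Sf-fF_T=\frac2\pi\int_0^\infty K\bigl(\sqrt{1+t^2}\bigr)\,dt.
\]
This integral of compact operators converges in norm, so its value is compact.
\end{proof}

\subsection{Application to elliptic operators}

From now on $H\coloneqq L^2(\Omega;E)$, functions act on $H$ by multiplication, and $D_e$ is a boundary condition for $D$ with bounded transform $F_e$.

\begin{lem}\label{lem_lower}
Let $B$ be a differential operator on $E$ of order at most $d-1$, whose coefficients are continuous on $\olO$ and vanish outside a compact set $K\subseteq\olO$. Suppose that $K\subset\iO$, or that $D_e$ is semi-regular. Then $B$ is of lower order than $D_e$.
\end{lem}

\begin{proof}
Cover $K\cap\iO$ by finitely many patches $V_i$. If $K\subset\iO$, choose them with $\overline{V_i}\subset\iO$. The restriction maps $\dom(D_e)\to H^d(V_i)$ are bounded, by Proposition~\ref{prop_classical}.c) in the first case and by semi-regularity in the second. The coefficients of $B$ are bounded on each $V_i$, so
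\[
\|Bu\|\leq C\sum_i\|u\|_{H^{d-1}(V_i)}\qquad\text{for all }u\in\dom(D_e).
\]
Now Proposition~\ref{prop_classical}.a) shows that $B\colon\dom(D_e)\to H$ is compact, and Proposition~\ref{prop_classical}.b) gives the required inequality with $\mu=1/d$.
\end{proof}

\begin{cor}\label{cor_compact}
\leavevmode
\begin{enumerate}
\item Let $\tilde D$ be an operator as in Section~\ref{sec_prelim} with the same principal symbol as $D$. Let $\tilde D_e$ be any boundary condition for $\tilde D$, with bounded transform $\tilde F_e$. Then $\tilde F_ef\sim fF_e$ for all $f\in C_0(\iO)$.
\item If $D_e$ is local and semi-regular, then $F_ef\sim fF_e$ for all $f\in C_0(\olO)$.
\item Multiplication by $f$ is a compact map $\dom(D_e)\to H$ for all $f\in C_0(\iO)$. If $D_e$ is semi-regular, this holds for all $f\in C_0(\olO)$.
\end{enumerate}
\end{cor}

\begin{proof}
By linearity and density we may take $f$ to be real-valued, and in $C_c^\infty(\iO)$ or $C_c^\infty(\olO)$ as appropriate.

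Ad a): Let $u\in\dom(D_e)$. By interior regularity, $fu$ is an $H^d$-section with compact support in $\iO$. By mollification it is an $H^d$-limit of smooth sections supported in a fixed compact subset of $\iO$. These also converge in the graph norm of $\tilde D$, so $fu\in\dom(\tilde D_e)$. On $\dom(D_e)$ we have
\[
\tilde D_ef-fD_e=(\tilde D-D)f+[D,f].
\]
This is a differential operator of order at most $d-1$ whose coefficients vanish outside $\supp(f)$. By Lemma~\ref{lem_lower} it is of lower order than $D_e$. The same reasoning applies with $D_e$ and $\tilde D_e$ exchanged, and Proposition~\ref{prop_comparison} gives the claim.

Ad b): By locality $f$ preserves $\dom(D_e)$, and by Lemma~\ref{lem_lower} the commutator $[D,f]$ is of lower order than $D_e$. Apply Proposition~\ref{prop_comparison} with $S=T=D_e$.

Ad c): Apply Lemma~\ref{lem_lower} with $B=f$.
\end{proof}

\section{The \texorpdfstring{$K$}{K}-homology classes}\label{sec_main}

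\subsection{The main theorem}

We follow the conventions of \cite[Chapter~8]{HR}. For $p\geq0$, a \emph{$p$-multigrading} of a Hilbert space or Hermitian bundle consists of a self-adjoint unitary $\kappa$ and unitaries $\varepsilon_1,\dots,\varepsilon_p$ that anticommute with $\kappa$ and satisfy $\varepsilon_i\varepsilon_j+\varepsilon_j\varepsilon_i=-2\delta_{ij}$. An operator is \emph{odd and $p$-multigraded} if these unitaries preserve its domain, and it anticommutes with $\kappa$ and commutes with each $\varepsilon_j$. For $p=-1$ there is no grading, and all grading conditions are void.

\begin{defn}
Let $X$ be a locally compact Hausdorff space and $Z\subseteq X$ closed. A \emph{$p$-multigraded relative Fredholm module} $(H,\rho,F)$ over $(X,Z)$ consists of a $p$-multigraded Hilbert space $H$, a representation $\rho$ of $C_0(X)$ that commutes with $\kappa$ and the $\varepsilon_j$, and a bounded, odd and $p$-multigraded operator $F$ such that, omitting $\rho$,
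\[
Ff\sim fF\ \text{ for } f\in C_0(X),\qquad
F^*f\sim Ff\ \text{ and }\ F^2f\sim f\ \text{ for } f\in C_0(X\setminus Z).
\]
If $Z=\emptyset$, it is called a \emph{$p$-multigraded Fredholm module} over $X$.
\end{defn}

These are the cycles for $K_{-p}(X,Z)$ and $K_{-p}(X)$. The restriction map $K_{-p}(X)\to K_{-p}(X,Z)$ regards a module as a relative one. The excision map $K_{-p}(X,Z)\to K_{-p}(X\setminus Z)$ restricts $\rho$ to $C_0(X\setminus Z)$. A norm-continuous deformation of $F$ through cycles does not change the class, which has the following well-known consequence.

\begin{lem}\label{lem_perturbation}
Let $(H,\rho,F)$ be a $p$-multigraded relative Fredholm module over $(X,Z)$, where $Z$ may be empty. Let $F'$ be bounded, odd and $p$-multigraded. Suppose that $F'f\sim fF'$ for $f\in C_0(X)$ and $F'f\sim Ff$ for $f\in C_0(X\setminus Z)$. Then $(H,\rho,F')$ is a module of the same kind and has the same class.
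\end{lem}

\begin{proof}
For $t\in[0,1]$, the operator $F_t\coloneqq(1-t)F+tF'$ commutes with $C_0(X)$ modulo compacts. For $f\in C_0(X\setminus Z)$ we have $fF_t\sim F_tf\sim Ff\sim fF$. Using this for $\bar f$ and taking adjoints gives $F_t^*f\sim F^*f\sim F_tf$. Moreover, $F_t^2f\sim F_tfF\sim FfF\sim F^2f\sim f$. So $F_t$ is a deformation through cycles.
\end{proof}

\begin{thm}[{\cite[Theorem~6.2]{EL}}]\label{thm_main}
Let $\Omega$ be a Lipschitz domain in a smooth Riemannian manifold $M$, which may be incomplete or have a boundary. Let $E$ be a $p$-multigraded bundle with $p\geq-1$, let $D$ be a symmetric differential operator on $E$ that is elliptic over $\olO$, and let $D_e$ be a boundary condition for $D$. For $p\geq0$ assume $D$ and $D_e$ to be odd and $p$-multigraded. Let $\rho$ denote the action of functions on $H=L^2(\Omega;E)$ by multiplication, and let $F_e=D_e(I+D_e^*D_e)^{-1/2}$. Then $(H,\rho,F_e)$ is a $p$-multigraded
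\begin{itemize}
\item[i)] Fredholm module over $\iO$;
\item[ii)] relative Fredholm module over $(\olO,\dO)$, if $D_e$ is local and semi-regular;
\item[iii)] Fredholm module over $\olO$, if $D_e$ is local, self-adjoint and regular.
\end{itemize}
Their classes have the following properties.
\begin{enumerate}
\item In case ii), excision $K_{-p}(\olO,\dO)\to K_{-p}(\iO)$ sends the class from ii) to the class from i).
\item In case iii), restriction $K_{-p}(\olO)\to K_{-p}(\olO,\dO)$ sends the class from iii) to the class from ii).
\item The classes from i) and ii) are independent of the boundary condition, and depend on $D$ only through its principal symbol.
\item Let $D_e$ be self-adjoint, and let $\chi\colon\R\to\R$ be continuous and odd with $\chi(x)\to1$ as $x\to\infty$. Then i), ii) and iii) remain true with $\chi(D_e)$ in place of $F_e$, and the classes do not change.
\end{enumerate}
\end{thm}

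\begin{proof}
The bounded transform is compatible with unitary conjugation and satisfies $F_{-T}=-F_T$. Hence $F_e$ is odd and $p$-multigraded when $p\geq0$. The same holds for $\chi(D_e)$ in d), since $\chi$ is odd.

Ad i): Let $f\in C_0(\iO)$. Apply Corollary~\ref{cor_compact}.a) with $\tilde D_e=D_e$ and with $\tilde D_e=D_e^*$. In view of \eqref{eq_transform}, this gives
\[
F_ef\sim fF_e\sim F_e^*f.
\]
The operator $I-F_e^*F_e=(I+D_e^*D_e)^{-1}$ maps $H$ boundedly into $\dom(D_e)$. So $\bar f(I-F_e^*F_e)$ is compact by Corollary~\ref{cor_compact}.c), and taking adjoints gives
\begin{equation}\label{eq_square}
F_e^*F_ef\sim f.
\end{equation}
Altogether, $F_e^2f\sim F_efF_e\sim F_e^*fF_e\sim F_e^*F_ef\sim f$.

Ad ii): The only condition not contained in i) is Corollary~\ref{cor_compact}.b).

Ad iii): Now $F_e^*=F_e$. By the second part of Corollary~\ref{cor_compact}.c), the proof of \eqref{eq_square} applies to all $f\in C_0(\olO)$. Together with ii), this is the claim.

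Ad a) and b): Both maps leave $H$ and $F_e$ unchanged, so these hold already for the cycles.

Ad c): Let $\tilde F_e$ come from a second operator and boundary condition that satisfy the same hypotheses, with the same principal symbol. Corollary~\ref{cor_compact}.a) gives $\tilde F_ef\sim fF_e\sim F_ef$ for $f\in C_0(\iO)$. Apply Lemma~\ref{lem_perturbation} to $(\iO,\emptyset)$ in case i) and to $(\olO,\dO)$ in case ii).

Ad d): We have $\chi(D_e)-F_e=\varphi(D_e)$, where $\varphi(x)=\chi(x)-x(1+x^2)^{-1/2}$ is a real-valued function in $C_0(\R)$. Let $f\in C_0(\iO)$ in case i), and $f\in C_0(\olO)$ in cases ii) and iii). For $\psi\in C_c(\R)$, the operator $\psi(D_e)$ maps $H$ boundedly into $\dom(D_e)$, so $f\psi(D_e)$ is compact by Corollary~\ref{cor_compact}.c). Approximating $\varphi$ uniformly by such $\psi$ shows that $f\varphi(D_e)$ is compact. So is $\varphi(D_e)f=(\bar f\varphi(D_e))^*$. Hence Lemma~\ref{lem_perturbation} applies with $F'=\chi(D_e)$.
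\end{proof}

For the last assertion of Theorem~\ref{thm_intro}, the one-dimensional case of the example used in \cite{EL} can be checked by hand.

\begin{ex}[Dependence on the boundary condition]
Let $\Omega=(0,1)\subset\R$ and $E=\C\oplus\C$, graded by $\kappa=\operatorname{diag}(1,-1)$. Consider
\[
D=\begin{pmatrix}0&-\partial_x\\ \partial_x&0\end{pmatrix},\qquad
\dom(D_{\mathrm{abs}})=H^1\oplus H^1_0,\qquad
\dom(D_{\mathrm{rel}})=H^1_0\oplus H^1.
\]
The operators $\partial_x$ on $H^1(0,1)$ and $-\partial_x$ on $H^1_0(0,1)$ are adjoints of each other. Hence both boundary conditions are self-adjoint, and they are clearly odd, local and regular. Their kernels, which are also the kernels of their bounded transforms, are spanned by the constant sections $(1,0)$ and $(0,1)$, respectively. The index map $K_0([0,1])\to\mathbb Z$ therefore sends their classes to $1$ and $-1$, so the classes differ.
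\end{ex}

\subsection{Non-local boundary conditions}

Proposition~\ref{prop_comparison} deals with one function at a time, so it also yields the non-local variant of \cite[Section~6.2]{EL}, which we formulate with real-valued generators. Let $C_0(X_e)\subseteq C_0(\olO)$ be the $C^*$-algebra generated by the real-valued $f\in C_c^\infty(\olO)$ that preserve $\dom(D_e)$. By the proof of Corollary~\ref{cor_compact}.a) it contains $C_0(\iO)$, necessarily as an ideal. Thus $\iO$ is an open subset of its spectrum $X_e$.

\begin{prop}
In the setting of Theorem~\ref{thm_main}, let $D_e$ be semi-regular. Then $(H,\rho,F_e)$ is a $p$-multigraded relative Fredholm module over $(X_e,X_e\setminus\iO)$. If $D_e$ is also self-adjoint, it is a $p$-multigraded Fredholm module over $X_e$.
\end{prop}

\begin{proof}
The proof of Corollary~\ref{cor_compact}.b) shows that $[F_e,f]$ is compact for each generator $f$. The functions with this property form a closed subalgebra. As the generators are real, this subalgebra contains $C_0(X_e)$. The remaining conditions were verified in parts i) and iii) of Theorem~\ref{thm_main} without using locality.
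\end{proof}

\end{document}
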